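\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\ZZ}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}^{cp}}
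\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\mom}{\mathrm{mom}}
\newcommand{\Eis}{{}_{c}\mathrm{Eis}^{k}_{\QQ_p}}
\newcommand{\EI}{{}_{c}\mathcal{EI}}

\title{Adelic distribution relations of Eisenstein classes via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shah's theorem that Kings' Eisenstein classes on
Siegel modular varieties of any genus are parametrized, integrally and
equivariantly, by Schwartz functions. The Schwartz function is used as the
residue of a polylogarithm, which produces its class directly at the required
level. The construction also works before inverting $p$, with Iwasawa
coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The norm relations of Kato's Euler system \cite{Kato} come from the way Siegel
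units transform under the maps between modular curves. Following Colmez
\cite{Colmez}, one can summarize such distribution relations as a single
equivariant map defined on adelic Schwartz functions. In this form they enter
later constructions of Euler systems, such as \cite{LSZ}.

In higher genus, Siegel units are replaced by the Eisenstein classes coming from
the polylogarithm of the universal abelian scheme. Kings \cite{Kings}
interpolated these classes $p$-adically, and Shah \cite{Shah} proved their
adelic distribution relations with integral coefficients. The difficulty is that
integral cohomology need not satisfy Galois descent. A Schwartz function becomes
a combination of torsion sections only at a deep level, and the resulting class
has to be brought back to the original level without introducing denominators.

In this note we prove Shah's theorem by a construction that stays at the
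original level, so that the descent problem does not arise.

\subsection{Main result}\label{sec:main}
Let $V_{\ZZ}=\ZZ^{2n}$ with its standard symplectic form, put
$V_R=V_{\ZZ}\otimes R$, and let $\Gb=\mathrm{GSp}_{2n}$. Fix a prime $p$ and an
integer $c>1$ prime to $p$. Write $\ZZ_m=\prod_{\ell\mid m}\ZZ_\ell$ and
$\QQ_m=\prod_{\ell\mid m}\QQ_\ell$, and let $\Ab_f^m$ be the finite adeles away
from $m$. Put
\[
G=\Gb(\ZZ_{cp})\times\Gb(\Ab_f^{cp}),\qquad
K_N=\ker\big(\Gb(\Zh)\to\Gb(\ZZ/N\ZZ)\big).
\]
The set of levels $\Upsilon$ consists of the compact open subgroups
$\Gb(\ZZ_{cp})\times K^{cp}$ of $G$ having a $G$-conjugate inside some $K_N$
with $N\geq 3$ prime to $cp$.

We write $\ch$ for characteristic functions. Let $\cS$ be the module of
functions $\phi=\ch(V_{\ZZ_{cp}})\otimes\phi^{cp}$ on $V_{\Ab_f}$, where
$\phi^{cp}\colon V_{\Ab_f^{cp}}\to\ZZ_p$ is locally constant, has compact
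support and vanishes at $0$. The group $G$ acts by $(g\phi)(x)=\phi(g^{-1}x)$,
and $\cS(K)$ denotes the $K$-invariants.

For $K\in\Upsilon$, let $\Sh(K)$ be the Siegel modular variety over $\QQ$ and
$\sH$ the $p$-adic Tate module of its universal family. All cohomology is
continuous \'etale cohomology \cite{Jannsen}. For $k\geq0$, the divided power
sheaf $\Gamma_k(\sH)$ is a lattice in $\mathrm{Sym}^k(\sH_{\QQ_p})$ through
$y^{[k]}=y^k/k!$, and we set
\[
\cE^k(K)=\mathrm{im}\Big(\HH^{2n-1}\big(\Sh(K),\Gamma_k(\sH)(n)\big)\to
\HH^{2n-1}\big(\Sh(K),\mathrm{Sym}^k(\sH_{\QQ_p})(n)\big)\Big).
\]
If $K,L\in\Upsilon$ and $g\in G$ satisfy $g^{-1}Lg\subset K$, there is a
pullback $[g]^*\colon\cE^k(K)\to\cE^k(L)$. If $L\subset K$, there is a trace
$\pr_*\colon\cE^k(L)\to\cE^k(K)$ (see \S\ref{sec:moduli}). Their counterparts on
Schwartz functions are $[g]^*\phi=g\phi$ and
$\pr_*\phi=\sum_{\gamma\in K/L}\gamma\phi$.

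Finally, let $N\geq3$ be prime to $cp$ and let $v\in V_{\Zh}\setminus NV_{\Zh}$.
This pair gives a function $\xi_{v,N}=\ch(v+NV_{\Zh})\in\cS(K_N)$, an
$N$-torsion section $t_{v,N}$ of the universal abelian scheme over $\Sh(K_N)$,
and Kings' Eisenstein class $\Eis(t_{v,N})$ (see \S\ref{sec:interp}).

\begin{theoremx}[Shah \cite{Shah}]\label{thmA}
For every $k\geq0$ there is exactly one family of $\ZZ_p$-linear maps
$\varphi^k(K)\colon\cS(K)\to\cE^k(K)$, $K\in\Upsilon$, such that
\begin{itemize}
\item[(a)] $\varphi^k(K_N)(\xi_{v,N})=N^k\,\Eis(t_{v,N})$ for all $N$, $v$ as
above;
\item[(b)] $[g]^*\circ\varphi^k(K)=\varphi^k(L)\circ[g]^*$ whenever
$g^{-1}Lg\subset K$;
\item[(c)] $\pr_*\circ\varphi^k(L)=\varphi^k(K)\circ\pr_*$ whenever
$L\subset K$.
\end{itemize}
\end{theoremx}

The restriction and conjugation diagrams of \cite{Shah} are the cases $g=1$ and
$L=gKg^{-1}$ of (b). We obtain $\varphi^k$ as the $k$-th moment of a map that
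does not depend on $k$. Its coefficients are the sheaf of Iwasawa algebras
$\Lambda(\sH)$, in whose cohomology lie Kings' Eisenstein--Iwasawa classes
$\EI_N(t)$.

\begin{theoremx}\label{thmB}
There is a family of $\ZZ_p$-linear maps
\[
\Phi(K)\colon\cS(K)\to\HH^{2n-1}\big(\Sh(K),\Lambda(\sH)(n)\big),
\qquad K\in\Upsilon,
\]
that satisfies \textup{(b)} and \textup{(c)}, and such that
$\Phi(K_N)(\xi_{v,N})=\EI_N(t_{v,N})$ for all $N$, $v$ as above.
\end{theoremx}

In \cite{Shah}, the residue of the polylogarithm is fixed, and $\phi$ selects the
torsion sections along which it is pulled back. We exchange these roles. We
always pull back along the zero section $e$, and put $\phi$ into the residue:
\[
\Phi(K)(\phi)=e^*\pol(\tilde\phi).
\]
Here $\tilde\phi$ is $\phi(-x)$, modified at the primes dividing $c$ so as to
have integral zero. A $K$-invariant function is already a residue over $\Sh(K)$,
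so this class is integral at level $K$ by construction. Since a polylogarithm is
determined by its residue, each required relation becomes an identity between
functions. This replaces the norm compatibility and distribution relations of
the $\QQ_p$-polylogarithm \cite[\S\S2.4--2.5]{Shah}, the classification of
symplectic orbits \cite[\S4.1]{Shah}, the Mackey formalism \cite[\S4.2]{Shah}
and the successive extensions of the map in \cite[\S4.4]{Shah}.

The proof of Theorem \ref{thmB} uses only standard \'etale cohomology and the
moduli description of $\Sh(K)$. Kings' interpolation theorem, which concerns a
single torsion section and is also an input in \cite{Shah}, is used once, to
recognize the value in (a).

The operator $\alpha\mapsto e^*\pol(\alpha)$ is not new. For real tori it is what
Beilinson, Kings and Levin \cite{BKL} call the Eisenstein operator of Nori and
Sczech; they also explain how translations by torsion points lift to the
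logarithm sheaf. Graf \cite[\S3.2]{Graf} used the naturality of that topological
construction to obtain an adelically equivariant operator on Schwartz functions
for Hilbert modular varieties. The integral \'etale logarithm and its residue
sequence are due to Kings \cite[\S5]{Kings}. What we add is the observation that
these ideas, applied to the whole universal isogeny class, remove the lifting
problem of \cite{Shah}. For a related argument of Loeffler in genus one, see
Remark \ref{rem:loeffler}.

\section{$p$-adic polylogarithms}

In this section $S$ is a smooth quasi-projective $\QQ$-scheme and
$\pi\colon A\to S$ is an abelian scheme of relative dimension $n\geq1$, with
zero section $e$ and $p$-adic Tate module $\sH=\sH_A$. Put
$\Lambda_r=\ZZ/p^r\ZZ$. A point or section $x$ of $A$ is \emph{$p'$-torsion} if
it is killed by an integer prime to $p$. In that case $x/p^r$ denotes the unique
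$p'$-torsion $y$ with $p^ry=x$.

\subsection{The integral logarithm}
Let $\cL_r=[p^r]_*\Lambda_r$. This is a locally constant sheaf on $A$. Its stalk
at a geometric point $x$ is the free $\Lambda_r$-module on the symbols
$\langle y\rangle$ with $p^ry=x$. The trace along $[p]$ followed by reduction
gives transition maps $\cL_{r+1}\to\cL_r$,
$\langle y\rangle\mapsto\langle py\rangle$. The inverse system
$\cL=\cL_A=(\cL_r)_r$ is Kings' \emph{integral logarithm sheaf}. Its restriction
to the zero section is the \emph{sheaf of Iwasawa algebras}
\[
\Lambda(\sH):=e^*\cL=\big(\Lambda_r[\sH/p^r\sH]\big)_r ,
\]
which depends only on $\sH$, and does so functorially.

By a \emph{torsion subscheme} we mean an open and closed subscheme $D$ of
$A[M]$, for some $M$ prime to $p$. Over such a $D$, the system $\cL$ has a
section $\mathbf 1$ with value $(\langle x/p^r\rangle)_r$ at $x$. The
\emph{degree} of a section of $\cL_r$ over $D$ is the element of
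$\HH^0(S,\Lambda_r)$ obtained by adding all its coefficients over each geometric
fibre of $D\to S$. We write $\HH^0(D,\cL_r)^0$ for the sections of degree zero.

\subsection{Cohomology classes}
For $D=A[c]$ the following is proved in \cite[\S5]{Kings}. We need arbitrary
$D$, and include the proof.

\begin{proposition}\label{prop:res}
For every torsion subscheme $D$, the residue map is an isomorphism
\[
\res\colon\HH^{2n-1}\big(A\setminus D,\cL(n)\big)\xrightarrow{\ \sim\ }
\varprojlim\nolimits_r\HH^0(D,\cL_r)^0 .
\]
\end{proposition}

\begin{proof}
Call an inverse system \emph{null} if each term receives the zero map from some
later term. Null systems are stable under subquotients and extensions, and are
killed by $\varprojlim$ and $\varprojlim^1$.

On the torsion-free group $\HH^j(A_s,\ZZ_p)$ of a geometric fibre we have
$[p]^*=p^j$ and $[p]_*[p]^*=p^{2n}$, so $[p]_*=p^{2n-j}$. Hence the sheaves
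$R^j\pi_*\cL_r=R^j\pi_*\Lambda_r$, with the transition maps of $\cL$, form a
null system for $j<2n$. By the Leray spectral sequence, the groups
$\HH^i(A,\cL_r(n))$ form a null system for $i<2n$, and so do the kernels $Z_r$
of the edge maps
\[
\HH^{2n}\big(A,\cL_r(n)\big)\to\HH^0\big(S,R^{2n}\pi_*\Lambda_r(n)\big)
=\HH^0(S,\Lambda_r).
\]

Purity for the smooth pair $(D,A)$ \cite[Exp.~XVI, \S3]{SGA4} gives
$\HH^i_D(A,\cL_r(n))=\HH^{i-2n}(D,\cL_r)$. The Gysin map
$\HH^0(D,\cL_r)\to\HH^{2n}(A,\cL_r(n))$ followed by the edge map is the degree,
because the class of a point on a geometric fibre has trace $1$. With
$U=A\setminus D$, the localization sequence therefore yields exact sequences
\[
\HH^{2n-1}\big(A,\cL_r(n)\big)\to\HH^{2n-1}\big(U,\cL_r(n)\big)
\xrightarrow{\ \res\ }\HH^0(D,\cL_r)^0\to Z_r .
\]
The outer systems are null, so $\res$ is bijective on inverse limits. Purity also
gives $\HH^{2n-2}(U,\cL_r(n))=\HH^{2n-2}(A,\cL_r(n))$, and this null system has
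no $\varprojlim^1$. Thus
$\HH^{2n-1}(U,\cL(n))=\varprojlim_r\HH^{2n-1}(U,\cL_r(n))$ by
\cite[(3.1)]{Jannsen}.
\end{proof}

\begin{definition}
A \emph{cycle} on $A$ is a locally constant function $\alpha\colon D\to\ZZ_p$ on
a torsion subscheme whose sum over every geometric fibre is zero. We identify it
with its extensions by zero. Its \emph{polylogarithm} is the class
\[
\pol(\alpha)\in\HH^{2n-1}\big(A\setminus D,\cL(n)\big)
\quad\text{with}\quad\res\big(\pol(\alpha)\big)=\alpha\cdot\mathbf 1 .
\]
If $\alpha$ vanishes along $e$, we take $D$ disjoint from $e(S)$ and set
\[
E_A(\alpha)=e^*\pol(\alpha)\in\HH^{2n-1}\big(S,\Lambda(\sH)(n)\big).
\]
\end{definition}

Enlarging $D$ replaces $\pol(\alpha)$ by its restriction, since the restriction
has residue zero along the added components. So $E_A(\alpha)$ is independent of
$D$ and is $\ZZ_p$-linear in $\alpha$.

\subsection{Pullback and trace compatibility}
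Fix a finite \'etale morphism $f\colon S'\to S$. The first lemma treats base
change, isogenies and translations together.

\begin{lemma}\label{lem:pull}
Let $u\colon B\to A_{S'}$ be an isogeny of degree prime to $p$ between abelian
schemes over $S'$, and let $t$ be a $p'$-torsion section of $A_{S'}$. Let
$h\colon B\to A$ be the map $x\mapsto u(x)+t$ followed by the projection. Then
\begin{equation}\label{eq:iso}
\cL_B\to h^*\cL_A,\qquad\langle y\rangle\mapsto\langle u(y)+t/p^r\rangle
\end{equation}
is an isomorphism. It carries $\pol(\alpha\circ h)$ to $h^*\pol(\alpha)$ for
every cycle $\alpha$ on $A$. In particular, if $t=0$ and $\alpha$ vanishes along
$e$, then
\begin{equation}\label{eq:pull}
E_B(\alpha\circ h)=f^*E_A(\alpha),
\end{equation}
where $\sH_B$ is identified with $f^*\sH_A$ through $u$.
\end{lemma}

\begin{proof}
Since $u$ is bijective on $p^r$-torsion, the morphism $y\mapsto u(y)+t/p^r$ maps
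the solutions of $p^ry=x$ bijectively to those of $p^rz=h(x)$. It therefore
identifies the cover $[p^r]$ of $B$ with the pullback along $h$ of the cover
$[p^r]$ of $A$. These identifications are compatible with $[p]$ as $r$ varies,
and give the isomorphism \eqref{eq:iso}. They preserve $p'$-torsion points, so
\eqref{eq:iso} sends $\mathbf 1$ to $h^*\mathbf 1$.

If $\alpha$ is defined on $D$, then $h^{-1}(D)$ is a torsion subscheme. The fibre
sums of $\alpha\circ h$ are $\deg u$ times those of $\alpha$, so $\alpha\circ h$
is a cycle. Residues commute with pullback along the \'etale map $h$. Hence
$h^*\pol(\alpha)$ has residue $(\alpha\circ h)\cdot\mathbf 1$, and it equals
$\pol(\alpha\circ h)$ by Proposition \ref{prop:res}. When $t=0$, restricting to
the zero section of $B$ gives \eqref{eq:pull}.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $h\colon A_{S'}\to A$ be the projection and $\beta$ a cycle on $A_{S'}$
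vanishing along the zero section. Let $h_*\beta$ be the cycle
$x\mapsto\sum_{h(x')=x}\beta(x')$ on $A$. Then
$f_*E_{A_{S'}}(\beta)=E_A(h_*\beta)$.
\end{lemma}

\begin{proof}
Take $D=A[M]\setminus e(S)$, with $M$ prime to $p$ such that $\beta$ is supported
on $h^{-1}(D)$. We have $\cL_{A_{S'}}=h^*\cL_A$, and the trace $h_*$ on
cohomology is induced by the summation map $h_*h^*\cL_A\to\cL_A$. The residue
map and restriction to the zero section are natural in the locally constant
coefficients, so both commute with traces. Thus $h_*\pol(\beta)$ has residue
$(h_*\beta)\cdot\mathbf 1$, and it equals $\pol(h_*\beta)$ by Proposition
\ref{prop:res}. Now restrict to the zero section.
\end{proof}

\subsection{Interpolation}\label{sec:interp}
Consider the cycle $\alpha_c=c^{2n}\ch(e(S))-\ch(A[c])$. Let $N>1$ be prime to
$cp$ and let $t$ be a nowhere zero $N$-torsion section of $A$, so that $t$ avoids
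$A[c]$. The class $\Eis(t)$ is the $\mathrm{Sym}^k$-component of the pullback
along $t$ of the $\QQ_p$-polylogarithm with residue $\alpha_c$
\cite[\S3.2]{Kings}. We need only the following description of it.

Let $[N]_\#\colon t^*\cL\to\Lambda(\sH)$ be the map
$\langle y\rangle\mapsto\langle Ny\rangle$. The \emph{Eisenstein--Iwasawa class}
is
\[
\EI_N(t)=[N]_\#\,t^*\pol(\alpha_c)\in\HH^{2n-1}\big(S,\Lambda(\sH)(n)\big).
\]
The \emph{moment map} $\mom^k\colon\Lambda(\sH)\to\Gamma_k(\sH)$ is given modulo
$p^r$ by $\langle y\rangle\mapsto y^{[k]}$, and is natural in $\sH$. Write
$\mom^k_{\QQ_p}$ for the induced map on cohomology followed by the passage to
$\mathrm{Sym}^k(\sH_{\QQ_p})$-coefficients.

\begin{theorem}[{Kings \cite[Theorem 6.3.3]{Kings}}]\label{thm:kings}
For all $k\geq0$, we have $\mom^k_{\QQ_p}\big(\EI_N(t)\big)=N^k\,\Eis(t)$.
\end{theorem}

\section{Siegel modular varieties}

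We use the moduli problem up to isogeny, on which every element of $G$ acts
directly. For the facts recalled in \S\ref{sec:moduli}, see \cite[\S4]{Deligne},
\cite[\S5]{Kottwitz} or \cite[\S1.4]{Lan}.

\subsection{Moduli interpretation}\label{sec:moduli}
Put $W=V_{\Ab_f^p}$, on which $G$ acts through its components away from $p$. For
a geometric fibre $A_s$ of an abelian scheme, let
$T^pA_s=\varprojlim_{p\nmid M}A_s[M]$ and $V^pA_s=T^pA_s\otimes\QQ$. The
quotient $V^pA_s/T^pA_s$ is the $p'$-torsion of $A_s$.

For $K\in\Upsilon$, the smooth quasi-projective $\QQ$-scheme $\Sh(K)$ is the
fine moduli space of triples $(A,\lambda,\eta K)$ up to prime-to-$p$
quasi-isogeny. Here $A$ is an abelian scheme of relative dimension $n$, $\lambda$
is a prime-to-$p$ polarization up to positive scalars in $\ZZ_{(p)}^\times$, and
$\eta K$ is a monodromy-invariant $K$-orbit of symplectic similitudes
$\eta\colon W\xrightarrow{\sim}V^pA_s$. Such triples have no non-trivial
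automorphisms. All representatives of the universal triple therefore have
canonically the same $p$-adic Tate module, and this is the sheaf $\sH$.

If $g^{-1}Lg\subset K$, the rule $(A,\lambda,\eta L)\mapsto(A,\lambda,\eta gK)$
defines a finite \'etale surjection $[g]\colon\Sh(L)\to\Sh(K)$, written $\pr$
when $g=1$. It leaves $A$ unchanged, so $[g]^*\sH=\sH$. This identification
defines the pullback $[g]^*$ and the trace $\pr_*$ on cohomology with
coefficients in $\Lambda(\sH)(n)$, $\Gamma_k(\sH)(n)$ or
$\mathrm{Sym}^k(\sH_{\QQ_p})(n)$.

\subsection{Lattices and universal families}
A \emph{lattice} is a compact open subgroup of $W$; an example is the image $T_0$
of $V_{\Zh}$. Every lattice contains a $K$-stable one, namely the intersection of
its finitely many $K$-translates.

For a $K$-stable lattice $T$, let $\cA_{K,T}\to\Sh(K)$ be the representative of
the universal triple whose prime-to-$p$ Tate module is $\eta(T)$. To construct
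it, take any representative $A$, rescale $\eta$ by an element of
$\ZZ_{(p)}^\times$ so that $\eta(T)\supset T^pA_s$, and divide $A$ by the finite
monodromy-stable subgroup $\eta(T)/T^pA_s$. It is unique up to unique
isomorphism, because a prime-to-$p$ quasi-isogeny that maps $T^p$ into $T^p$ is
an isogeny. Each $\eta$ in the level structure identifies the $p'$-torsion of the
geometric fibre of $\cA_{K,T}$ with $W/T$. We call this the
\emph{$\eta$-coordinate}. The definitions give the following.

\begin{itemize}
\item[(F1)] Monodromy acts on $W/T$ through $K$. So a $K$-invariant, finitely
supported function $W/T\to\ZZ_p$ with sum zero defines a cycle on $\cA_{K,T}$,
independent of the choice of $\eta$ in its orbit.

\item[(F2)] If $T'\subset T$ are $K$-stable, the canonical quasi-isogeny
$\cA_{K,T'}\to\cA_{K,T}$ is an isogeny of degree $[T:T']$, which is prime to $p$.
It induces the identity on $\sH$ and the projection $W/T'\to W/T$ on
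coordinates.

\item[(F3)] If $g^{-1}Lg\subset K$, then $gT$ is $L$-stable, and
$[g]^*\cA_{K,T}=\cA_{L,gT}$ because $(\eta g)(T)=\eta(gT)$. This induces the
identification $[g]^*\sH=\sH$ above. The projection $\cA_{L,gT}\to\cA_{K,T}$
sends the point with $\eta$-coordinate $x$ to the point with $\eta g$-coordinate
$g^{-1}x$.

\item[(F4)] If $L\subset K$, the geometric fibre of $\pr$ over
$(A,\lambda,\eta K)$ consists of the distinct points $(A,\lambda,\eta\gamma L)$,
$\gamma\in K/L$. So the point of $\cA_{K,T}$ with $\eta$-coordinate $x$ has one
preimage in $\cA_{L,T}$ for each $\gamma\in K/L$, with $\eta\gamma$-coordinate
$\gamma^{-1}x$.
\end{itemize}

The scheme $\cA_{K_N,T_0}$ is the usual principally polarized universal family
with full level $N$ structure. Its section $t_{v,N}$ has coordinate
$v/N\in W/T_0$, where we write $v$ also for its image in $T_0$.

\begin{remark}
These conventions agree with those of \cite[\S\S3.2, 4.3]{Shah}. There, an element
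$g$ with $T_0\subset gT_0$ acts by pullback along $[g]$, with coefficients
identified through the quotient isogeny with kernel $gT_0/T_0$. This is the
isogeny $\cA_{L,T_0}\to\cA_{L,gT_0}$ of (F2), and such elements generate $G$.
For a level not contained in a principal one, $\cE^k(K)$ is defined there by
conjugation. This gives our module, since conjugation is an isomorphism on
cohomology with coefficients in $\Gamma_k(\sH)(n)$.
\end{remark}

\section{Parametrization}

We first turn Schwartz functions into cycles, and then prove the two theorems.

\subsection{Schwartz functions as residues}
Write elements of $W=V_{\QQ_c}\times V_{\Ab_f^{cp}}$ as $x=(x_c,x^{cp})$. For
$\phi\in\cS$ define $\tilde\phi\colon W\to\ZZ_p$ by
\[
\tilde\phi(x)=\theta(x_c)\,\phi^{cp}(-x^{cp}),\qquad
\theta=c^{2n}\ch(V_{\ZZ_c})-\ch(c^{-1}V_{\ZZ_c}).
\]
The map $\phi\mapsto\tilde\phi$ is linear, and it is $G$-equivariant because
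$\theta$ is $\Gb(\ZZ_c)$-invariant. The function $\tilde\phi$ is locally
constant, has compact support and vanishes at $0$. Its integral for a
$\QQ$-valued Haar measure is zero, since
$[c^{-1}V_{\ZZ_c}:V_{\ZZ_c}]=c^{2n}$.

Now let $\phi\in\cS(K)$. Call a lattice $T$ \emph{adapted} to $(K,\phi)$ if it is
$K$-stable and $\tilde\phi$ is invariant under translation by $T$. Every
sufficiently small $K$-stable lattice is adapted. For such a $T$, the function
$\tilde\phi$ on $W/T$ is $K$-invariant and finitely supported, with sum zero. By
(F1) it is a cycle on $\cA_{K,T}$, and it vanishes along the zero section. We
define
\begin{equation}\label{eq:def}
\Phi(K)(\phi)=E_{\cA_{K,T}}(\tilde\phi)\ \in\
\HH^{2n-1}\big(\Sh(K),\Lambda(\sH)(n)\big).
\end{equation}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Independence of $T$.} If $T'\subset T$ are adapted, the isogeny of (F2)
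pulls the cycle $\tilde\phi$ on $\cA_{K,T}$ back to the cycle $\tilde\phi$ on
$\cA_{K,T'}$. By \eqref{eq:pull}, the two lattices give the same class. The
intersection of two adapted lattices is adapted, so \eqref{eq:def} does not
depend on $T$. Using one lattice for several functions shows that $\Phi(K)$ is
linear.

\smallskip
\emph{Pullbacks.} Let $g^{-1}Lg\subset K$ and let $T$ be adapted to $(K,\phi)$.
Then $gT$ is adapted to $(L,g\phi)$. By (F3), the base change of the cycle
$\tilde\phi$ along $[g]$ is the cycle $x\mapsto\tilde\phi(g^{-1}x)$ on
$\cA_{L,gT}$, which is the one attached to $g\phi$. Hence
$[g]^*\Phi(K)(\phi)=\Phi(L)(g\phi)$ by \eqref{eq:pull}.

\smallskip
\emph{Traces.} Let $L\subset K$ and $\phi\in\cS(L)$, and choose a $K$-stable
lattice $T$ adapted to $(L,\phi)$. It is then adapted to $(K,\pr_*\phi)$. By
(F4), summing $\tilde\phi$ over the fibres of $\cA_{L,T}\to\cA_{K,T}$ gives the
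cycle $x\mapsto\sum_{\gamma\in K/L}\tilde\phi(\gamma^{-1}x)$, which is the one
attached to $\pr_*\phi$. Hence $\pr_*\Phi(L)(\phi)=\Phi(K)(\pr_*\phi)$ by Lemma
\ref{lem:trace}.

\smallskip
\emph{The value on $\xi=\xi_{v,N}$.} The lattice $NT_0$ is adapted to
$(K_N,\xi)$. Put $A=\cA_{K_N,T_0}$, $B=\cA_{K_N,NT_0}$ and $t=t_{v,N}$. The
isogeny $q\colon B\to A$ of (F2) has kernel $T_0/NT_0=B[N]$. So $q=Nu$ for an
isomorphism $u\colon B\to A$, given on coordinates by $x\mapsto x/N$. The map
$h=u+t$ is then $x\mapsto(x+v)/N$.

The cycle $\alpha_c$ on $A$ is the function $\theta\otimes\ch(V_{\Zh^{cp}})$ on
$W/T_0$, where $\Zh^{cp}=\prod_{\ell\nmid cp}\ZZ_\ell$. Since $N\in\ZZ_c^\times$
and $v_c\in V_{\ZZ_c}$, we have $\theta((x_c+v_c)/N)=\theta(x_c)$. Moreover
$(x^{cp}+v^{cp})/N$ lies in $V_{\Zh^{cp}}$ exactly when
$-x^{cp}\in v^{cp}+NV_{\Zh^{cp}}$. Therefore
\[
\alpha_c\circ h=\tilde\xi .
\]
Apply Lemma \ref{lem:pull} and restrict to the zero section of $B$, which $h$ maps
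to $t$. We find that the map
\[
\Lambda(\sH_B)\to t^*\cL_A,\qquad
\langle y\rangle\mapsto\langle u(y)+t/p^r\rangle
\]
carries $E_B(\tilde\xi)$ to $t^*\pol(\alpha_c)$. As $N$ kills $t/p^r$, following
this map by $[N]_\#$ gives $\langle y\rangle\mapsto\langle q(y)\rangle$, which is
the identity of $\Lambda(\sH)$ by (F2). Thus
$\Phi(K_N)(\xi)=[N]_\#\,t^*\pol(\alpha_c)=\EI_N(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\varphi^k(K)=\mom^k_{\QQ_p}\circ\Phi(K)$. It factors through cohomology with
coefficients in $\Gamma_k(\sH)(n)$, so it takes values in $\cE^k(K)$. Properties
(b) and (c) are inherited from $\Phi$, because the moment map is natural in
$\sH$. Property (a) follows from Theorems \ref{thmB} and \ref{thm:kings}.

For uniqueness, let $\varphi^k$ be any linear family satisfying (a) and (b), and
let $\phi\in\cS(K)$. Choose an integer $a\geq1$ prime to $cp$ with
$a\cdot\mathrm{supp}(\phi)\subset V_{\Zh}$, and let $z\in G$ be the scalar matrix
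$a$. Choose $N\geq3$ prime to $cp$ such that $K_N\subset K$ and $z\phi$ is
invariant under translation by $NV_{\Zh}$. The function $z\phi$ is supported on
$V_{\Zh}$ and vanishes at $0$, so it is a $\ZZ_p$-linear combination of the
$\xi_{v,N}$. Hence
\[
[z]^*\varphi^k(K)(\phi)=\varphi^k(K_N)(z\phi)
\]
is determined by (a). Finally, $[z]^*$ is injective on cohomology with
$\QQ_p$-coefficients, since following it by the trace along $[z]$ multiplies by
$[K:K_N]$. So $\varphi^k(K)(\phi)$ is determined too.
\end{proof}

The classical distribution relation, whose rational form is the starting point in
\cite{Shah}, is now a consequence.

\begin{corollary}
Let $M\mid N$ be prime to $cp$ with $M,N\geq3$, and let
$v\in V_{\Zh}\setminus MV_{\Zh}$. Then
\[
\pr^*\,\EI_M(t_{v,M})=\sum\nolimits_{w}\EI_N(t_{w,N})
\quad\text{in }\HH^{2n-1}\big(\Sh(K_N),\Lambda(\sH)(n)\big),
\]
where $w$ runs over the classes in $V_{\Zh}/NV_{\Zh}$ congruent to $v$ modulo
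$M$.
\end{corollary}

\begin{proof}
Apply $\Phi(K_N)$ to $\xi_{v,M}=\sum_w\xi_{w,N}$ and use Theorem \ref{thmB}.
\end{proof}

\begin{remark}\label{rem:loeffler}
The closing remark of \cite{Shah} points out that Theorem \ref{thmA} concerns only
the images of the integral classes in rational cohomology. It records an argument
of Loeffler for the integral classes themselves when $n=1$ and $(c,6p)=1$, based
on Galois descent for units on modular curves. The maps $\mom^k\circ\Phi(K)$
parametrize the integral classes in $\HH^{2n-1}(\Sh(K),\Gamma_k(\sH)(n))$ for
every $n$ and every $K\in\Upsilon$. The role of the units is played by
$\HH^{2n-1}(A\setminus D,\cL(n))$, which satisfies Galois descent because
Proposition \ref{prop:res} identifies it with a group of sections.
\end{remark}

\end{document}
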